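\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{PA}{Problem A}
\newtheorem*{PB}{Problem B}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\check H}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Brick decompositions and rational dimension]
{Brick decompositions and ANR-compacta of rational dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cohomological dimension, absolute neighborhood retract,
dimension of products, brick decomposition}
\subjclass{Primary: 55M10; Secondary: 54F45, 55M15}

\begin{abstract}
Let $X$ be an ANR-compactum with arbitrarily fine brick
decompositions. We prove that $\dim_{\Q}X\le 2$ implies
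$\dim X\le 2$. No bound on $\dim X$ is assumed beforehand, and the
bricks need only have trivial first rational cohomology and meet in
finitely many components. In particular, if such an $X$ is
three-dimensional, then $\dim (X\times Y)=3+\dim Y$ for every
nonempty compactum $Y$. This answers, for this class of spaces, the
remaining case of Borsuk's question on the dimension of products.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A finite-dimensional compactum $X$ is \emph{dimensionally
full-valued} if $\dim_G X=\dim X$ for every abelian group $G\ne0$
or, equivalently, if $\dim(X\times Y)=\dim X+\dim Y$ for every
nonempty compactum $Y$. This note concerns two problems about
absolute neighborhood retracts.

\begin{PA}
Is every three-dimensional ANR-compactum dimensionally full-valued?
\end{PA}

\begin{PB}
Does $\dim_{\Q}X\le2$ imply $\dim X\le 2$ for every ANR-compactum
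$X$?
\end{PB}

K.~Borsuk asked whether all ANR-compacta obey the product formula.
Y.~Kodama \cite{kodama} proved that the two-dimensional ones do.
A.~N.~Dranishnikov constructed four-dimensional absolute retracts of
rational dimension three, and two of them have a seven-dimensional
product (see \cite[\S12]{dran}). Problem A is the case left between
these results. Since $\dim_GX\ge\dim_{\Q}X$ for ANR-compacta
\cite[Theorem 12.3]{dran}, it is the three-dimensional case of
Problem B. V.~Valov answered Problem A for homogeneous spaces
\cite{valov1} and later proved that finite-dimensional locally
homogeneous ANR's are full-valued \cite{valov2}.

Among the conditions that Borsuk \cite{borsuk} proposed in order to
exclude pathology in ANR's is the existence of \emph{brick
decompositions}. These are finite closed covers all of whose members,
and all of whose nonempty intersections, are absolute retracts. We
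need much less. A \emph{rational brick cover} of a compactum is a
finite cover by continua $B$ with $\cH^1(B;\Q)=0$ such that every
intersection of members has finitely many components. Nothing is
required of the fundamental groups, the torsion or the local
structure of the members.

We answer both problems affirmatively for ANR-compacta that have
rational brick covers of arbitrarily small mesh (Theorem
\ref{T:main} and Corollary \ref{C:product}). This falls short of a
complete solution: for ANR-compacta without such covers neither
problem is settled here.

The proof rests on a combinatorial inequality (Proposition
\ref{P:bound}), which extracts information about integral torsion
from a purely rational hypothesis. It builds on the degree argument
of M.~Gerstenhaber and O.~S.~Rothaus \cite{gr} for equations over
unitary groups. Representations of a free product are parametrized by
a product of two-spheres with a circle action, as in J.~Howie's proof
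of the Scott--Wiegold conjecture \cite{howie}. The replacement of
relators by generators of the relation module is familiar from work
on Wall's D(2) problem (see, for instance, \cite{mannan}).

\section{Results}\label{S:results}

Compacta are metric. Homology is singular, $\cH^*$ is \v{C}ech
cohomology, and omitted coefficients are integers. Recall that
$\dim_GX\le n$ if and only if $\cH^{n+1}(X,A;G)=0$ for all closed
$A\subseteq X$, and that the higher groups then vanish too
\cite[Theorem 1.1]{dran}. We use the theorem that
$\dim X=\dim_{\Z}X$ for every ANR-compactum $X$ (\cite{walsh}; see
also \cite[Theorem 3.1]{lytchak}).

By a \emph{complex} we mean a finite regular CW-complex in which each
closed cell, together with its faces, is a simplex. Different
simplices may have the same vertices. For a set $S$ of vertices of a
complex $N$, the union of the simplices with all vertices in $S$ is
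denoted by $N_S$. If $v\in S$, then $N_S\setminus\{v\}$ deformation
retracts onto $N_{S\setminus\{v\}}$. We call $N$ \emph{rationally
$2$-Leray} if $H_n(N_S;\Q)=0$ for all $S$ and all $n\ge2$.

\begin{thm}\label{T:main}
For an ANR-compactum $X$ with rational brick covers of arbitrarily
small mesh, each of the conditions below implies the others.
\begin{itemize}
\item[(a)] $\dim_{\Q}X\le2$.
\item[(b)] There is $\delta>0$ such that, for each open set
$O\subseteq X$ of diameter $<\delta$, the group $H_1(O)$ is torsion
free and $H_n(O;\Q)=0$ for $n\ge2$.
\item[(c)] There is $\delta>0$ such that $\cH^n(A)=0$ for each closed
set $A\subseteq X$ of diameter $<\delta$ and each $n\ge2$.
\item[(d)] $\dim X\le2$.
\end{itemize}
\end{thm}

\begin{proof}
That (d) implies (a) is standard. The covers are needed only for (a)
$\Longrightarrow$ (b), where we also use Proposition \ref{P:bound},
whose proof is independent of the theorem.

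(c) $\Longrightarrow$ (d). If $A\subseteq A'$ are closed sets of
diameter $<\delta$, the exact sequence of the pair gives
$\cH^3(A',A)=0$. Hence $\dim_{\Z}A'\le2$. By the sum theorem
\cite[Theorem 1.5]{dran}, $\dim X=\dim_{\Z}X\le2$.

(b) $\Longrightarrow$ (c). We first show, by induction on $n\ge2$,
that $H_n(O)=0$ for all open sets $O$ of diameter $<\delta$. For open
$O_1,O_2\subseteq O$ the Mayer--Vietoris homomorphism
\[
H_n(O_1\cup O_2)\longrightarrow H_{n-1}(O_1\cap O_2)
\]
is zero. Indeed, for $n=2$ it maps a torsion group to a torsion free
one, and for $n>2$ its target vanishes. It follows that $H_n(O)$ is
generated by the images of the $n$-th homology groups of the members
of any open cover of $O$. These members can be chosen contractible in
$O$, so $H_n(O)=0$.

Thus $H^n(O)=0$ for $n\ge3$, and
$H^2(O)=\operatorname{Ext}(H_1(O),\Z)$. Let $O'$ be an open set whose
closure lies in $O$. As $O$ has the homotopy type of a polyhedron,
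the image of $H_1(O')\to H_1(O)$ is finitely generated, hence free.
So $H^2(O)\to H^2(O')$ is zero. Now (c) follows because $\cH^n(A)$ is
the direct limit of the groups $H^n(O)$ over the open neighborhoods
$O$ of $A$.

(a) $\Longrightarrow$ (b). Choose $\delta_0>0$ so that every closed
set $A$ of diameter $\le\delta_0$ is contractible in $X$. For $n\ge2$
the restriction $\cH^n(X;\Q)\to\cH^n(A;\Q)$ is then zero, and by (a)
it is onto. Therefore
\begin{equation}\label{E:small}
\cH^n(A;\Q)=0\quad\text{if $n\ge2$ and
$\operatorname{diam}A\le\delta_0$.}
\end{equation}
Choose $\delta<\delta_0$ so that every set of diameter $<\delta$ is
contractible in a set of diameter $<\delta_0/2$. Let $O$ be open and
of diameter $<\delta$. For a map $g$ of a compact polyhedron $Z$ into
$O$, the induced map on $n$-th rational cohomology factors through
$\cH^n(g(Z);\Q)$. So \eqref{E:small} gives $H_n(O;\Q)=0$ for $n\ge2$.

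Suppose that $H_1(O)$ has torsion. Then there are a compact connected
polyhedron $Z$, an element $\gamma\in H_1(Z)$ of finite order, and a
map $g\colon Z\to O$ with $g_*\gamma\neq0$. Let $\pi_1(Z)$ be
generated by $m$ elements. Put $F=g(Z)$ and take $r>0$ such that the
$3r$-neighborhood of $F$ lies in $O$. Let $W\supseteq F$ be a compact
set of diameter $<\delta_0/2$ in which $g$ is null-homotopic.

Since $X$ is an ANR, there are $0<\varepsilon<\eta<r$ with the
following two properties \cite[Chapter IV]{hu}. First, any two
$3\eta$-close maps into $X$ are joined by a homotopy with tracks of
diameter $<r$. Second, suppose that the vertices of a finite
simplicial complex are mapped into $X$ so that those of each simplex
go to a set of diameter $<\varepsilon$. Then this map has an
extension which takes each simplex to a set of diameter $<\eta$. We
may also assume that
\[
8\varepsilon<\delta_0\qquad\text{and}\qquad(4m+2)\varepsilon<r.
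\]

Let $\{B_v\colon v\in V\}$ be a rational brick cover of mesh
$<\varepsilon$. For nonempty $\sigma\subseteq V$ write
$B_\sigma=\bigcap\{B_v\colon v\in\sigma\}$. Let $N$ be the complex
which has one simplex $(\sigma,C)$, with vertex set $\sigma$, for
each component $C$ of $B_\sigma$. Its face with vertex set $\sigma'$
corresponds to the component of $B_{\sigma'}$ containing $C$.

We compare $X$ with $N$ by means of two maps. Take $s<\varepsilon$ so
small that distinct components of any $B_\sigma$ are more than $2s$
apart. Take open sets $U_v\supseteq B_v$ such that each intersection
$\bigcap\{U_v\colon v\in\sigma\}$ lies in the $s$-neighborhood of
$B_\sigma$, and a partition of unity with supports in the sets $U_v$.
For $x\in X$ let $\sigma(x)=\{v\colon x\in U_v\}$, and let $C(x)$ be
the unique component of $B_{\sigma(x)}$ at distance $<s$ from $x$.
The partition of unity gives the barycentric coordinates of a point
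$\kappa(x)$ of the simplex $(\sigma(x),C(x))$. For $x'$ near $x$ this
simplex is a face of $(\sigma(x'),C(x'))$ and contains $\kappa(x')$.
Hence $\kappa\colon X\to N$ is continuous.

In the other direction, send the barycenter of each $(\sigma,C)$ to a
point of $C$. By the choice of $\varepsilon$, this extends over the
barycentric subdivision to a map $\lambda\colon N\to X$ which takes
$(\sigma,C)$ into the $\eta$-neighborhood of $C$. Then
$\lambda\kappa$ is $3\eta$-close to the identity. Consequently
$\lambda\kappa g$ and $g$ are homotopic in $O$.

Put $\ell(v)=\dist(B_v,F)$ and
\[
S_0=\{v\colon \ell(v)<\varepsilon\},\qquad
S_1=\{v\colon\dist(B_v,W)<\varepsilon\}.
\]
Then $\kappa(F)\subseteq N_{S_0}$ and $\kappa(W)\subseteq N_{S_1}$,
so $\kappa g$ is null-homotopic in $N_{S_1}$.

The complex $N_{S_1}$ is rationally $2$-Leray. To see this, note that
the union of the sets $B_v$, $v\in S_1$, has diameter $<\delta_0$.
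By \eqref{E:small}, for closed subsets $A,A'$ of this union the map
\[
\cH^1(A;\Q)\oplus\cH^1(A';\Q)\longrightarrow\cH^1(A\cap A';\Q)
\]
is onto. By induction and \eqref{E:small}, $\cH^n(B_\sigma;\Q)=0$ for
$\sigma\subseteq S_1$ and $n\ge1$. So for $S\subseteq S_1$ the
Mayer--Vietoris spectral sequence of the finite closed cover
$\{B_v\colon v\in S\}$ has a single nonzero row. This row is the
cochain complex of $N_S$. Hence
\[
H^n(N_S;\Q)\cong
\cH^n\Bigl(\bigcup\{B_v\colon v\in S\};\Q\Bigr)=0\qquad(n\ge2).
\]

Among the sets $S$ with $S_0\subseteq S\subseteq S_1$ for which
$(\kappa g)_*\gamma=0$ in $H_1(N_S)$, choose a minimal one. Let $N'$
be the component of $N_S$ containing $\kappa(F)$. It is rationally
$2$-Leray, and $(\kappa g)_*\gamma=0$ in $H_1(N')$. By minimality,
$(\kappa g)_*\gamma\ne0$ in $H_1(N'\setminus\{v\})$ for every vertex
$v\notin S_0$ of $N'$.

Some vertex of $N'$ has $\ell\ge r$. Otherwise $\lambda(N')$ would
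lie in $O$, and $g_*\gamma=(\lambda\kappa g)_*\gamma$ would vanish in
$H_1(O)$. Join such a vertex to a vertex of $S_0$ by an edge path in
$N'$. Along each edge $\ell$ changes by less than $\varepsilon$. So
the path contains vertices $v_1,\dots,v_{2m+1}$ with
\[
2j\varepsilon\le \ell(v_j)<(2j+1)\varepsilon .
\]
They lie outside $S_0$, and no two of them are adjacent. This
contradicts Proposition \ref{P:bound}, applied to $N'$ and
$f=\kappa g$.
\end{proof}

\begin{cor}\label{C:product}
Let $X$ be an ANR-compactum with rational brick covers of arbitrarily
small mesh, and let $\dim X\ge3$. Then
\begin{enumerate}
\item $\dim_GX\ge3$ for every abelian group $G\ne0$;
\item $\dim(X\times Y)\ge3+\dim Y$ for every nonempty compactum $Y$.
\end{enumerate}
In particular, if $\dim X=3$, then $X$ is dimensionally full-valued.
\end{cor}

\begin{proof}
Theorem \ref{T:main} and \cite[Theorem 12.3]{dran} give
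$\dim_GX\ge\dim_{\Q}X\ge3$. For (2) we may assume that $n=\dim Y$ is
finite. Then $\dim_{\Z}Y=n$, so $G=H^n_c(U;\Z)\ne0$ for some open
$U\subseteq Y$. By \cite[Proposition 3.2(2)]{dran},
$\dim_{\Z}(X\times Y)\ge n+\dim_GX\ge n+3$.
\end{proof}

\begin{pro}\label{P:bound}
Let $N$ be a connected rationally $2$-Leray complex and let
$v_1,\dots,v_k$ be distinct, pairwise non-adjacent vertices of $N$.
Let $Z$ be a compact connected polyhedron whose fundamental group is
generated by $m$ elements, let $\gamma\in H_1(Z)$ have finite order,
and let $f\colon Z\to N\setminus\{v_1,\dots,v_k\}$ be a map. Suppose
that
\begin{itemize}
\item[(a)] $f_*\gamma=0$ in $H_1(N)$;
\item[(b)] $f_*\gamma\ne0$ in $H_1(N\setminus\{v_i\})$ for each $i$.
\end{itemize}
Then $k\le2m$.
\end{pro}

\begin{proof}
Assume that $k>2m$.

\emph{Step 1: a rationally acyclic pair.} Let $N_0$ be the set of
points of $N$ whose barycentric coordinate at each $v_i$ is at most
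$1/2$. Let $L_i$ be the set where the coordinate at $v_i$ equals
$1/2$, and let $L=\bigcup L_i$. The sets $L_i$ are disjoint, and $N$
is obtained from $N_0$ by attaching a cone to each of them. We may
assume that $f(Z)\subseteq N_0$.

We claim that
\begin{equation}\label{E:twisted}
H_n(N_0,L;E)=0\qquad(n\ge3)
\end{equation}
for every local system $E$ of rational vector spaces on $N_0$. The
relative cells of $(N_0,L)$ are the intersections with $N_0$ of the
simplices of $N$ other than $v_1,\dots,v_k$. List the remaining
vertices as $w_1,w_2,\dots$, and put
$V_j=\{v_1,\dots,v_k,w_1,\dots,w_j\}$. Filter $N_0$ by the sets
$L\cup(N_0\cap N_{V_j})$. All cells added at the $j$-th stage have
$w_j$ as a vertex. So $E$ is trivialized over them by its fiber
$E_{w_j}$, compatibly with the incidences among them. The $j$-th
quotient of the filtered chain complex is therefore
$C_*(N_{V_j},N_{V_{j-1}};\Q)\otimes E_{w_j}$. It has no homology in
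degrees $\ge3$, since $N$ is rationally $2$-Leray. This proves
\eqref{E:twisted}. Note also that
\[
H_2(N_0,L;\Q)=H_2(N,\{v_1,\dots,v_k\};\Q)=0.
\]

Join a new base point to each component of $L$ by a new arc. Let
$A_0$ and $M_0$ be the unions of these arcs with $L$ and with $N_0$.
Both spaces are connected. Choose $b$ based loops in $M_0$ which give
a basis of $H_1(M_0,A_0;\Q)$. Let $A$ be the wedge of $A_0$ with $b$
new circles. Let $M$ be obtained from $M_0\cup A$ by attaching $b$
two-cells, making each new circle homotopic to the corresponding
loop. The relative chain complex gains only these two-cells, so
\begin{equation}\label{E:pair}
H_*(M,A;\Q)=0,\qquad H_n(M,A;E)=0\quad(n\ge3)
\end{equation}
for every local system $E$ of rational vector spaces on $M$. Moreover
$M$ deformation retracts onto $M_0$, and
$H_1(A)=\bigoplus H_1(L_i)\oplus\Z^b$.

By (b) there are characters
$\chi_i\colon H_1(N\setminus\{v_i\})\to S^1$ with
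\[
\zeta_i=\chi_i(f_*\gamma)\ne1 .
\]
We denote their pullbacks to $N_0$ and to $L_i$ by the same letters.
The character $\chi_i$ is trivial on $H_1(L_j)$ for $j\ne i$. By (a),
the class $f_*\gamma\in H_1(N_0)$ is a sum of images of classes
$\gamma_i\in H_1(L_i)$. Hence $\chi_i(\gamma_i)=\zeta_i$.

For $I\subseteq\{1,\dots,k\}$ let $\chi_I$ be the character of
$H_1(A)$ which equals $\chi_i$ on $H_1(L_i)$ for $i\in I$ and is
trivial on the other summands. It extends to $H_1(M)$. Indeed,
$H_1(N_0)$ is a subgroup of $H_1(M_0)=H_1(M)$, so
$\prod_{i\in I}\chi_i$ extends to the latter group. Multiplying by a
character of $H_1(M_0,A_0)$, we can make the extension trivial on the
$b$ chosen loops. Let $h$ be the order of the finite group
$H_1(M,A)$. We have shown:
\begin{itemize}
\item[($*$)] $\chi_I$ has exactly $h$ extensions to $H_1(M)$, and
each of them takes the value $\prod_{i\in I}\zeta_i$ on $f_*\gamma$.
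\end{itemize}

\emph{Step 2: a nonsingular system of equations.} Collapse a maximal
tree of $M$ that contains a maximal tree of $A$. The union $M^1$ of
$A$ and the one-cells of $M$ is now a wedge of $A$ and $d$ circles.
Write
\[
\Pi=\pi_1(M^1)=\pi_1(A)*F_d,\qquad G=\pi_1(M)=\Pi/R,
\]
where $F_d$ is free of rank $d$. Let $C_*$ be the rational cellular
chain complex of the universal cover $\widetilde M$ relative to the
preimage of $A$. It is a finite complex of finitely generated free
$\Q G$-modules. Let $P$ be the cokernel of $C_3\to C_2$.

By \eqref{E:pair}, the sequence $\cdots\to C_3\to C_2\to P\to0$ is a
free resolution, and $\operatorname{Tor}_1^{\Q G}(E,P)=0$ for every
module $E$. So $P$ is flat and finitely presented, hence projective.
The resolution then splits, and $P$ is stably free. Wedging $M$ with
a disk, made of a new one-cell and a new two-cell, adds a copy of
$\Q G$ to $P$ and increases $d$ by one. We may therefore assume that
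$P$ is free. The kernel and cokernel of
\begin{equation}\label{E:iso}
\Q\otimes_{\Q G}P\longrightarrow\Q\otimes_{\Q G}C_1=\Q^d
\end{equation}
are $H_2(M,A;\Q)$ and $H_1(M,A;\Q)$. So \eqref{E:iso} is an
isomorphism, and $P$ has rank $d$.

Let $\widetilde M^1$ be the preimage of $M^1$ in $\widetilde M$. The
boundary map
\[
P=H_2(\widetilde M,\widetilde M^1;\Q)\longrightarrow
H_1(\widetilde M^1;\Q)=(R/[R,R])\otimes\Q
\]
is onto. After a basis of $P$ is multiplied by a suitable integer,
its image is represented by elements $r_1,\dots,r_d\in R$. These have
two properties, the second because \eqref{E:iso} is an isomorphism:
\begin{itemize}
\item[(i)] they generate $(R/[R,R])\otimes\Q$ as a $\Q G$-module;
\item[(ii)] the matrix $J$ of their exponent sums in the generators
of $F_d$ is nonsingular.
\end{itemize}

\emph{Step 3: representations.} Consider the closed oriented manifold
\[
Y=(\C P^1)^k\times U(2)^d .
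\]
A point $y=(z_1,\dots,z_k,x_1,\dots,x_d)$ defines a homomorphism
$\rho_y\colon\Pi\to U(2)$ as follows. The fundamental group of each
component of $L_i$ acts by $\chi_i$ on the line $z_i$ and trivially
on $z_i^\perp$. The $b$ circles added to $A_0$ act trivially. The
generators of $F_d$ go to $x_1,\dots,x_d$. Put
\[
\Phi(y)=(\rho_y(r_1),\dots,\rho_y(r_d))\in U(2)^d,\qquad
\cM=\{y\colon\rho_y(R)=1\}.
\]

Clearly $\cM$ is a closed subset of $\Phi^{-1}(1)$. We show, by the
usual commutator estimate, that it is also open in $\Phi^{-1}(1)$.
Let $s_1,\dots,s_n$ generate $R$ as a normal subgroup, and let
$\mu(y)=\max_j\|\rho_y(s_j)-1\|$ in the operator norm. For any fixed
$s\in R$, the norm $\|\rho_y(s)-1\|$ is at most a constant times
$\mu(y)$. By (i) there is an integer $a\ge1$ such that every $s_j^a$
is a product of conjugates of $r_1^{\pm1},\dots,r_d^{\pm1}$ and of
commutators of elements of $R$. For unitary matrices one has
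$\|[x,x']-1\|\le2\|x-1\|\,\|x'-1\|$. Hence there is a constant $K$
with
\[
\|\rho_y(s_j)^a-1\|\le K\mu(y)^2\qquad\text{for all }
y\in\Phi^{-1}(1)\text{ and all }j.
\]
If $\mu(y)$ is small, the eigenvalues of $\rho_y(s_j)$ have arguments
in $[-\pi/a,\pi/a]$. The left side is then at least
$\|\rho_y(s_j)-1\|$, and so $\mu(y)\le K\mu(y)^2$. Thus on
$\Phi^{-1}(1)$ the only sufficiently small value of $\mu$ is $0$, as
required.

The circle $T=\{\operatorname{diag}(t,1)\colon|t|=1\}$ acts linearly
on $\C P^1$ and by conjugation on $U(2)$. The map $\Phi$ is
equivariant and $\cM$ is invariant. Let $D\subset U(2)$ be the
diagonal torus. The components of the fixed set $Y^T$ are tori
$Y_I\cong D^d$, indexed by $I\subseteq\{1,\dots,k\}$. On $Y_I$ the
line $z_i$ is the first coordinate axis for $i\in I$ and the second
one for $i\notin I$.

The points of $\cM\cap Y_I$ correspond to the representations
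$\operatorname{diag}(\alpha,\alpha')$ of $G$ in which $\alpha$
extends $\chi_I$ and $\alpha'$ extends $\chi_{I'}$, where $I'$ is the
complement of $I$. By ($*$) there are exactly $h^2$ of them. The map
$\Phi\colon Y_I\to D^d$ is a translate of the endomorphism given by
$J$ in each of the two diagonal entries. Its Jacobian is
$(\det J)^2>0$, so it is an orientation-preserving covering.

\emph{Step 4: a class of degree $4m$ which records the value on
$\gamma$.} We use Borel equivariant cohomology with complex
coefficients, so that $H_T^*(\mathrm{pt})=\C[u]$ with $\deg u=2$.
Choose elements $g_1,\dots,g_m\in\Pi$ representing the images in $G$
of the generators of $\pi_1(Z)$. They define an equivariant map
\[
\Psi\colon Y\to U(2)^m,\qquad
\Psi(y)=(\rho_y(g_1),\dots,\rho_y(g_m)).
\]
Let $q$ be the order of $\gamma$, and let $c$ be a word in the
generators of $\pi_1(Z)$ which represents $\gamma$. Surround the
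$q$-th roots of unity by disjoint open arcs in $S^1$. Let $\Omega$ be
the complement in $U(2)^m$ of the set of those $x\in D^m$ for which
the upper left entry of $c(x)$ lies in none of these arcs. The set
$\Omega$ is open and invariant. For $x\in\Omega^T=\Omega\cap D^m$ let
$\varphi(x)$ be the root of unity whose arc contains that entry. The
function $\varphi$ is locally constant.

We have $\Psi(\cM)\subseteq\Omega$. Indeed, if $y\in\cM$ and
$\Psi(y)\in D^m$, then the upper left entries of $\Psi(y)$ define a
character of $\pi_1(Z)$, and its value on $\gamma$ is a $q$-th root
of unity. By ($*$),
\begin{equation}\label{E:value}
\varphi(\Psi(y))=\prod_{i\in I}\zeta_i\qquad
\text{for }y\in\cM\cap Y_I .
\end{equation}

The circle acts freely on $\Omega\setminus\Omega^T$. Replace
$\Omega^T$ by an invariant tubular neighborhood and excise
$\Omega^T$. This identifies $H_T^*(\Omega,\Omega^T)$ with the
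cohomology of a pair of manifolds of dimension $4m-1$. In particular
$H_T^{4m+1}(\Omega,\Omega^T)=0$. Hence there is a class
$\beta\in H_T^{4m}(\Omega)$ whose restriction to $\Omega^T$ is
$\varphi\cdot u^{2m}$.

\emph{Step 5: localization.} Let
$\tau\in H_T^{4d}(U(2)^d,U(2)^d\setminus\{1\})$ be the equivariant
Thom class of the fixed point $1$. By Steps 3 and 4, the set $\cM$
has an invariant open neighborhood $Y'$ with
$Y'\cap\Phi^{-1}(1)=\cM$ and $\Psi(Y')\subseteq\Omega$. Consider
\[
\Phi^*\tau\smile\Psi^*\beta\in H_T^{4d+4m}(Y',Y'\setminus\cM)
\cong H_T^{4d+4m}(Y,Y\setminus\cM),
\]
and let $\omega$ be its image in $H_T^{4d+4m}(Y)$. Since
$\dim Y=4d+2k>4d+4m$, the equivariant integral $\int_Y\omega$ is
zero. On the other hand, the localization formula \cite{ab} says that
\[
\int_Y\omega=\sum_I\int_{Y_I}\frac{\omega|Y_I}{e_I},
\]
where $e_I$ is the equivariant Euler class of the normal bundle of
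$Y_I$.

Orient all the tori $Y_I$ as $D^d$. The signs $\pm$ below do not
depend on $I$. The normal bundle of $D$ in $U(2)$ is equivariantly
trivial, with fiber the standard representation of $T$. The weights
of $T$ at the two fixed points of $\C P^1$ are $1$ and $-1$. Hence
\[
e_I=\pm(-1)^{|I|}u^{d+k}.
\]
Likewise the restriction of $\tau$ to $D^d$ is $\pm u^d$ times the
orientation class of $D^d$ at $1$. By Step 3, the map $\Phi|Y_I$ has
local degree $1$ at each of the $h^2$ points of $\cM\cap Y_I$.
Together with \eqref{E:value} this gives
\[
\int_{Y_I}\omega|Y_I=\pm h^2u^{d+2m}\prod_{i\in I}\zeta_i .
\]
We conclude that
\[
0=\pm h^2u^{2m-k}\sum_I(-1)^{|I|}\prod_{i\in I}\zeta_i
=\pm h^2u^{2m-k}\prod_{i=1}^k(1-\zeta_i)
\]
in $\C[u,u^{-1}]$. This is impossible, because $h\ge1$ and no
$\zeta_i$ equals $1$.
\end{proof}

\end{document}
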